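\documentclass[journal,11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\uP}{\underline{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}
\title{Ergodic Fading Interference Channels:\\ Capacity Theorems by Data Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the capacity theorems of Sankar, Shang, Erkip, and Poor for two-user ergodic fading Gaussian interference channels (IFCs) whose state is known at every node. It covers the capacity regions of the compound multiple-access channel and of the \textit{ergodic very strong} and \textit{uniformly strong} IFCs, the sum-capacities of the one-sided \textit{uniformly weak} and the \textit{uniformly mixed} IFCs, and the sum-rate bound for two-sided uniformly weak IFCs. All the converses come from one identity. At the power policy that a code itself uses, each Gaussian rate expression is exactly the sum of a mutual information and a relative entropy, and by data processing neither term grows when the signal is attenuated. No tuned genie, entropy power inequality, single-letterization, or quantization of the fading states is needed. Exact conditions for the optimality of separable coding, and the achievable sum-rate for \textit{hybrid} one-sided IFCs, follow from the same lemmas.
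\end{abstract}

\section{Introduction}

In a two-user interference channel (IFC), two transmitter-receiver pairs share a medium and each receiver hears both transmitters. Without fading, the capacity region of the Gaussian IFC is known under very strong and strong interference \cite{Carleial,Sato81,HK}. The sum-capacity is known under one-sided weak interference \cite{Sato78,Costa,Sason} and under mixed interference \cite{MK}. Outer bounds based on side information appear in \cite{Kramer,ETW}.

With ergodic fading, the transmitters can adapt their powers to the state, and a cross-link can be weak at some times and strong at others. Tuninetti \cite{Tuninetti} studied inner and outer bounds with power control for this model. Sankar, Shang, Erkip, and Poor \cite{SSEP} determined the sum-capacity of four sub-classes: ergodic very strong (EVS), uniformly strong (US), one-sided uniformly weak (UW), and uniformly mixed (UM) IFCs. For the first two they found the whole capacity region. These formulas together form the main result of \cite{SSEP}.

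The proofs in \cite{SSEP} differ from one sub-class to the next. The US converse compares differential entropies through an auxiliary noise. The UW converse uses a genie whose noise variance and correlation are tuned in every channel use. Both finish with the state-quantization argument of \cite{TH}. The EVS result is read off from a classification of optimal power policies for the compound multiple-access channel (C-MAC).

Two other treatments are available. For finitely many parallel channels, Choi and Chung \cite{CC} obtain the strong and mixed sum-capacities, and conditions for separability, from multiple-antenna results and determinant inequalities. Farsani \cite{Farsani} recovers the US and UM theorems from a single outer bound that also allows partial state information. His derivation uses auxiliary variables, the Csisz\'ar--K\"orner identity, and the entropy power inequality.

In this paper, we derive all the converses from one lemma. Given a code, we record the average power it spends in each fading state, and we compare its channel outputs with those of Gaussian inputs that spend the same power. The Gaussian rate then splits \textit{exactly} into the mutual information of the code and a relative entropy. Both parts obey data processing. Monotonicity of the first part handles strong interference, and monotonicity of the second handles weak interference.

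The ingredients have a history. The splitting is an instance of Tops{\o}e's identity \cite{Topsoe}, and assigning a power policy to a code is standard in fading converses \cite{GV,TH}. For constant gains, monotonicity of the relative entropy is a form of the worst additive noise lemma \cite{Ihara,DC}. The closest argument to ours is that of Rioul \cite{Rioul} (see also \cite{RC}), who obtains Sato's corner point of the non-fading IFC by data processing for relative entropy. Polyanskiy and Wu \cite{PW} also measure a code by its divergence from a Gaussian output. What we add is that, with the reference matched to the code state by state, this idea passes to arbitrary ergodic fading with no error term. It then yields every bound at one common policy, whatever the mix of weak and strong states.

Section \ref{sec:model} gives the model and Section \ref{sec:main} states the results. Section \ref{sec:cmac} proves three lemmas and applies them to the C-MAC. The IFC theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:disc} contains a comparison of proofs and examples, and Section \ref{sec:concl} concludes.

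\section{Channel Model and Preliminaries}\label{sec:model}

At time $i$, receiver $j$ observes
\begin{equation}
Y_{j,i}=H_{j1,i}X_{1,i}+H_{j2,i}X_{2,i}+Z_{j,i},\qquad j=1,2.
\end{equation}
Each noise sequence is i.i.d.\ $\CN(0,1)$. The matrices $\bH_i=(H_{jk,i})$ form a stationary ergodic process, and $\bH$ denotes a generic state. The states, the noise, and the two uniform messages $W_1,W_2$ are independent. Every node learns $\bH_i$ at time $i$, and the inputs satisfy $\sum_{i=1}^n|X_{k,i}|^2\le n\overline P_k$, where $0<\overline P_k<\infty$.

Write $C(x)=\log(1+x)$, with logarithms to base $2$, and $G_{jk}=|H_{jk}|^2$. We assume $\E\,C(G_{jk})<\infty$. This says only that the rate expressions below are finite, as is tacit in \cite{SSEP}. The fading law is otherwise arbitrary.

In the IFC, receiver $k$ must recover $W_k$. In the C-MAC, each receiver must recover both messages. The capacity regions $\cC_{\rm IFC}$ and $\cC_{\text{C-MAC}}$ consist of the pairs $(R_1,R_2)\ge0$ for which there are length-$n$ codes of rates at least $R_k-o(1)$ with vanishing average error probability. Both regions are closed, and clearly $\cC_{\text{C-MAC}}\subseteq\cC_{\rm IFC}$.

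A \textit{power policy} $\uP=(P_1,P_2)$ is a pair of non-negative measurable functions of the state with $\E P_k(\bH)\le\overline P_k$. The set of policies is $\cP$. A policy determines the following functions of the state:
\begin{gather}
c_{jk}=C(G_{jk}P_k),\qquad m_j=C(G_{j1}P_1+G_{j2}P_2),\label{eq:cm}\\
u_0=c_{11}+c_{22},\qquad u_1=m_1+(c_{22}-c_{12})^+,\qquad u_2=m_2+(c_{11}-c_{21})^+,\label{eq:u}\\
u=\min(u_0,u_1,u_2).\label{eq:umin}
\end{gather}
For a fixed state, all are continuous and non-decreasing in the powers. Subadditivity of $C$ gives
\begin{equation}
m_j\le c_{j1}+c_{j2}.\label{eq:sub}
\end{equation}
Let $P_k^{wf}$ be the waterfilling policy \cite{GV}, which maximizes $\E c_{kk}$, and let $C_k^{wf}$ be the maximum.

Let $k\ne j$. In a given state, the cross-link into receiver $j$ is \textit{strong} if $G_{jk}\ge G_{kk}$ and \textit{weak} if $G_{jk}\le G_{kk}$. If it is always strong, then $u_j=m_j$. If it is always weak, then $u_j\le u_0$ by (\ref{eq:sub}), and $\E u_j$ equals
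\begin{equation}
S^{(w,j)}(\uP)=\E\left[C\left(\frac{G_{jj}P_j}{1+G_{jk}P_k}\right)+C(G_{kk}P_k)\right].
\end{equation}

\begin{definition}
An IFC is US if both cross-links are almost surely strong, and UW if both are almost surely weak. It is UM if, after relabeling the users if necessary, $G_{12}\ge G_{22}$ and $G_{21}\le G_{11}$ almost surely. It is \textit{one-sided} if $H_{21}=0$.
\end{definition}

\begin{definition}
An IFC is EVS if, at the policy $\uP^{wf}$,
\begin{equation}
C_1^{wf}+C_2^{wf}\le\E m_j\label{eq:evs}
\end{equation}
for each receiver $j$ whose cross-link is not identically zero. An IFC that has both weak and strong states and is not EVS is \textit{hybrid}.
\end{definition}

\begin{definition}
Let $\Sigma(\bh,\underline p)$ be the sum-capacity of the non-fading IFC with gains $\bh$ and power limits $\underline p$. \textit{Separable coding} uses an independent code in each state, and its sum-rate is $S_{\rm sep}=\sup_{\uP\in\cP}\E\,\Sigma(\bH,\uP(\bH))$. A policy has a \textit{fixed bottleneck} if there is one index $t\in\{0,1,2\}$ with $u_t=u$ almost surely.
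\end{definition}

The sub-classes above allow equality in their defining inequalities, so they contain those of \cite{SSEP}.

\section{Main Results}\label{sec:main}

The rate formulas in Theorems \ref{th:cmac}--\ref{th:hyb} are those of \cite{SSEP}, numbered as in its arXiv version. The statement there that joint coding across states is required holds in general but has exceptions, so we give exact conditions.

\subsection{Ergodic Fading C-MAC}

\begin{theorem}\label{th:cmac}
Let $\cC_j(\uP)$ be the set of rate pairs with $R_1\le\E c_{j1}$, $R_2\le\E c_{j2}$, and $R_1+R_2\le\E m_j$. Then
\begin{equation}
\cC_{\text{C-MAC}}=\bigcup_{\uP\in\cP}\cC_1(\uP)\cap\cC_2(\uP).
\end{equation}
\end{theorem}

\subsection{An Outer Bound for Every IFC}

\begin{proposition}\label{pr:ob}
For each $(R_1,R_2)\in\cC_{\rm IFC}$ there is one policy $\uP\in\cP$ at which
\begin{equation}
R_1\le\E c_{11},\qquad R_2\le\E c_{22},\qquad R_1+R_2\le\min(\E u_1,\E u_2).\label{eq:ob}
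\end{equation}
\end{proposition}

\begin{remark}
This is the fading form of the one-sided sum-rate bounds of \cite{Kramer,ETW}; compare \cite{Tuninetti,Farsani}. We claim no novelty for the inequalities themselves.
\end{remark}

\subsection{Ergodic Very Strong IFC}

\begin{theorem}\label{th:evs}
An EVS IFC has capacity region $[0,C_1^{wf}]\times[0,C_2^{wf}]$ and sum-capacity $C_1^{wf}+C_2^{wf}$. Separable coding attains the sum-capacity if and only if, in almost every state where $\uP^{wf}$ makes both $c_{11}$ and $c_{22}$ positive,
\begin{equation}
G_{jk}=0\quad\text{or}\quad G_{jk}\ge G_{kk}(1+G_{jj}P_j^{wf}),\qquad (j,k)=(1,2),(2,1).\label{eq:vs}
\end{equation}
\end{theorem}

\subsection{Uniformly Strong IFC}

\begin{theorem}\label{th:us}
A US IFC has $\cC_{\rm IFC}=\cC_{\text{C-MAC}}$, and its sum-capacity is
\begin{equation}
\max_{\uP\in\cP}\min\{\E m_1,\ \E m_2,\ \E c_{11}+\E c_{22}\}.\label{eq:us}
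\end{equation}
Separable coding attains this value if and only if some maximizing policy has a fixed bottleneck.
\end{theorem}

\subsection{Uniformly Weak One-Sided IFC}

\begin{theorem}\label{th:uw1}
A one-sided UW IFC has sum-capacity $\max_{\uP\in\cP}S^{(w,1)}(\uP)$, and separable coding attains it.
\end{theorem}

\subsection{Uniformly Mixed IFC}

\begin{theorem}\label{th:um}
A UM IFC has sum-capacity
\begin{equation}
\max_{\uP\in\cP}\min\{\E m_1,\ S^{(w,2)}(\uP)\}.\label{eq:um}
\end{equation}
Separable coding attains this value if and only if some maximizing policy has a fixed bottleneck.
\end{theorem}

\begin{remark}
For finitely many states with prescribed powers, the separability conditions in Theorems \ref{th:us} and \ref{th:um} appear in \cite{CC}.
\end{remark}

\subsection{Uniformly Weak IFC}

\begin{theorem}\label{th:uw2}
The sum-capacity of a UW IFC is at most $\max_{\uP\in\cP}\min\{S^{(w,1)}(\uP),S^{(w,2)}(\uP)\}$.
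\end{theorem}

\subsection{One-Sided IFC: Rate Splitting}

\begin{theorem}\label{th:hyb}
Consider any one-sided IFC, a policy $\uP$, and a function $\alpha$ of the state with values in $[0,1]$. Put $N=1+\alpha G_{12}P_2$ and
\begin{align}
S_1&=\E\,C(G_{11}P_1/N)+\E\,C(G_{22}P_2),\\
S_2&=\E\,C(\alpha G_{22}P_2)+\E\,C\big((G_{11}P_1+(1-\alpha)G_{12}P_2)/N\big).
\end{align}
The sum-rate $\min(S_1,S_2)$ is achievable, and nothing is lost by setting $\alpha=0$ in the strong states. Its maximum over $\uP$ is the sum-capacity when $\alpha\equiv0$ and the IFC is EVS or has an almost surely strong cross-link, and when $\alpha\equiv1$ and the IFC is UW.
\end{theorem}

\begin{remark}
We do not revisit the procedures in \cite{SSEP} for computing optimal policies, or its assertion that the best $\alpha$ for a hybrid IFC is positive in every weak state. None of the capacity theorems needs them.
\end{remark}

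\section{Compound MAC: Basic Lemmas and Capacity Region}\label{sec:cmac}

Lemma \ref{lem:key} carries the converses. Lemma \ref{lem:code} is ordinary random coding. Lemma \ref{lem:lim} serves only to show that the suprema are attained and the unions are closed.

\subsection{The Power Policy of a Code}

Fix a code of length $n$. Given $\bH^n$, the inputs $X_1^n$ and $X_2^n$ are independent. In the converses we allow $X_k^n$ to be any function of $(W_k,\bH^n)$, and we use the power constraint only in expectation. We may therefore assume $\E[X_k^n|\bH^n]=0$: subtracting this mean does not raise the expected energy, and the receivers can add its contribution back.

Define
\begin{equation}
P_k(\bh)=\frac1n\sum_{i=1}^n\E\big[|X_{k,i}|^2\,\big|\,\bH_i=\bh\big].\label{eq:policy}
\end{equation}
Each $\bH_i$ has the law of $\bH$. Hence, for every measurable $\phi\ge0$,
\begin{equation}
\sum_{i=1}^n\E\big[\phi(\bH_i)|X_{k,i}|^2\big]=n\,\E[\phi(\bH)P_k(\bH)].\label{eq:match}
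\end{equation}
The choice $\phi=1$ shows that $\uP\in\cP$.

Let $a=(a_1,a_2)$ be complex functions of the state with $\E\,C(|a_k|^2)<\infty$. A receiver with these gains would observe
\begin{equation}
V_{a,i}=a_1(\bH_i)X_{1,i}+a_2(\bH_i)X_{2,i}+Z_i,
\end{equation}
with i.i.d.\ $\CN(0,1)$ noise. Put $v_a=1+|a_1|^2P_1+|a_2|^2P_2$. Given $\bH^n$, let $F_a$ be the law of $V_a^n$, and let $Q_a$ be the product of the laws $\CN(0,v_a(\bH_i))$. With $D$ denoting relative entropy, set
\begin{equation}
J(a)=\frac1nI(X_1^n,X_2^n;V_a^n|\bH^n),\qquad \Delta(a)=\frac1n\E\,D(F_a\|Q_a).
\end{equation}

\begin{lemma}\label{lem:key}
(i) $J(a)+\Delta(a)=\E\log v_a$. In particular, $J(a)\le\E\log v_a$.

(ii) If $b=\rho a$ for a scalar function $\rho$ of the state with $|\rho|\le1$, then $J(b)\le J(a)$ and $\Delta(b)\le\Delta(a)$.
\end{lemma}

\begin{IEEEproof}
(i) When the two expected log-likelihood ratios are added, the density of $F_a$ cancels. What remains compares the channel density with that of $Q_a$:
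\begin{equation}
n\big(J(a)+\Delta(a)\big)=\sum_{i=1}^n\E\left[\log v_a(\bH_i)+\left(\frac{|V_{a,i}|^2}{v_a(\bH_i)}-|Z_i|^2\right)\log e\right].
\end{equation}
Given $\bH^n$, the three summands of $V_{a,i}$ are independent and centered. So (\ref{eq:match}), with $\phi=|a_k|^2/v_a$, gives
\begin{equation}
\sum_{i=1}^n\E\frac{|V_{a,i}|^2}{v_a(\bH_i)}=n\,\E\frac{1+|a_1|^2P_1+|a_2|^2P_2}{v_a}=n,
\end{equation}
and the quadratic terms cancel.

(ii) Given $\bH^n$, multiply coordinate $i$ by $\rho(\bH_i)$ and add independent $\CN(0,1-|\rho(\bH_i)|^2)$ noise. This turns the channel with gains $a$ into the channel with gains $b$, and so maps $F_a$ to $F_b$. It also maps $Q_a$ to $Q_b$, because $|\rho|^2v_a+1-|\rho|^2=v_b$. Both inequalities now follow from data processing.
\end{IEEEproof}

\subsection{Gaussian Codebooks}

Split the messages into finitely many \textit{layers}. Layer $\ell$ is sent by transmitter $k(\ell)$ at rate $r_\ell\ge0$ with power $p_\ell(\bH)$, and the total powers of the two transmitters form a policy. Put $s_{j\ell}=G_{j\,k(\ell)}p_\ell$ and $r_\cS=\sum_{\ell\in\cS}r_\ell$. Except in Theorem \ref{th:hyb}, the layers are simply the two messages.

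\begin{lemma}\label{lem:code}
The rates $r_\ell$ are achievable, with receiver $j$ recovering the layers in a set $\cD_j$, if for $j=1,2$ and every non-empty $\cS\subseteq\cD_j$,
\begin{equation}
r_\cS\le\E\,C\left(\frac{\sum_{\ell\in\cS}s_{j\ell}}{1+\sum_{\ell\notin\cD_j}s_{j\ell}}\right).\label{eq:code}
\end{equation}
\end{lemma}

\begin{IEEEproof}
We use the standard random-coding union bound (see, e.g., \cite{PPV}). Fix $\delta>0$. Scale all powers by a factor $\theta<1$ so close to $1$ that each right side of (\ref{eq:code}) falls by less than $\delta$, and keep the same notation. Give layer $\ell$ a codebook of $\lceil2^{n(r_\ell-\delta)}\rceil$ words $U_\ell^n$ with i.i.d.\ $\CN(0,1)$ entries. Each transmitter sends the sum of $\sqrt{p_\ell(\bH_i)}\,U_{\ell,i}$ over its layers.

An ergodic process and an independent i.i.d.\ process are jointly ergodic. Thus the energy per symbol of transmitter $k$ converges to at most $\theta\overline P_k$. Silencing a transmitter that is about to exceed its budget therefore adds only $o(1)$ to the error probability.

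Receiver $j$ chooses the most likely tuple of codewords for the layers in $\cD_j$, treating the other layers as Gaussian noise. Let $f_\cS$ be the conditional density of $Y_j^n$ given $\bH^n$ and the transmitted codewords of $\cD_j\setminus\cS$, evaluated at the received sequence. The true tuple has likelihood $f_\emptyset$. Each $f_\cS$ is a product of Gaussian densities with variances $1+\sum_{\ell\notin\cD_j\setminus\cS}s_{j\ell}$. By the ergodic theorem, $\frac1n\log(f_\emptyset/f_\cS)$ converges almost surely to the right side of (\ref{eq:code}), which exceeds $r_\cS-\delta$.

Condition on the states, the transmitted codewords, and $Y_j^n$. A tuple that is wrong exactly on $\cS$ has expected likelihood $f_\cS$. By Markov's inequality, it ties or beats the true tuple with probability at most $f_\cS/f_\emptyset$. There are at most $2^{n(r_\cS-\delta)}$ such tuples, so the error probability at receiver $j$ is at most
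\begin{equation}
\sum_{\emptyset\ne\cS\subseteq\cD_j}\E\min\big\{1,\,2^{n(r_\cS-\delta)}f_\cS/f_\emptyset\big\}\longrightarrow0.
\end{equation}
Choose codebooks whose total error probability is no worse than average, and let $\delta\to0$.
\end{IEEEproof}

\subsection{Limits of Policies}

We use Koml\'os's theorem \cite{Komlos}: every $L^1$-bounded sequence of random variables has a subsequence such that the arithmetic means of each further subsequence converge almost surely to an integrable limit.

\begin{lemma}\label{lem:lim}
For any sequence $\uP^{(n)}\in\cP$ there is a $\uP\in\cP$ such that $\E f(\uP)\ge\liminf_n\E f(\uP^{(n)})$ for all the functions $f$ in (\ref{eq:cm})--(\ref{eq:umin}).
\end{lemma}

\begin{IEEEproof}
Apply Koml\'os's theorem to each coordinate in turn. The means $\underline A^{(L)}\in\cP$ of the first $L$ terms of some subsequence converge almost surely to a limit $\uP$, which lies in $\cP$ by Fatou's lemma.

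We have $0\le f\le2C(\sum_{j,k}G_{jk})+2C(P_1+P_2)$. The first term is integrable, and the second is bounded in $L^2$ over $\cP$ because $C(x)^2\le4x$. By uniform integrability, $\E f(\underline A^{(L)})\to\E f(\uP)$.

Finally, each $f$ is concave in the powers. The only term to check is $C(dp)-C(gp)$ with $d\ge g\ge0$, whose second derivative in $p$ has the sign of $(\frac{g}{1+gp})^2-(\frac{d}{1+dp})^2\le0$. Hence $\lim_L\E f(\underline A^{(L)})\ge\liminf_n\E f(\uP^{(n)})$.
\end{IEEEproof}

Applied to a maximizing sequence, the lemma shows that all the maxima over $\cP$ used here exist.

\subsection{Capacity Region: Proof of Theorem \ref{th:cmac}}

Achievability is Lemma \ref{lem:code} with $\cD_1=\cD_2=\{1,2\}$. For the converse, fix $j$ and $\cS\subseteq\{1,2\}$. Set $a_k=H_{jk}$ for $k\in\cS$ and $a_k=0$ otherwise. Fano's inequality and Lemma \ref{lem:key}(i) give
\begin{equation}
\sum_{k\in\cS}R_k-o(1)\le\frac1nI(X_\cS^n;Y_j^n|X_{\cS^c}^n,\bH^n)=J(a)\le\E\,C\Big(\sum_{k\in\cS}G_{jk}P_k\Big).\label{eq:mac}
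\end{equation}
The policy (\ref{eq:policy}) depends on the code but not on $j$ or $\cS$. Lemma \ref{lem:lim}, applied to the policies of a sequence of codes, removes the $o(1)$ terms.

\section{Proofs}\label{sec:proofs}

\subsection{Outer Bound: Proof of Proposition \ref{pr:ob}}

Fano's inequality and the chain rule give
\begin{align}
R_1-o(1)&\le\tfrac1nI(X_1^n;Y_1^n|\bH^n)=J(H_{11},H_{12})-J(0,H_{12}),\label{eq:f1}\\
R_2-o(1)&\le\tfrac1nI(X_2^n;Y_2^n|X_1^n,\bH^n)=J(0,H_{22}).\label{eq:f2}
\end{align}
By Lemma \ref{lem:key}(i), $J(H_{11},H_{12})\le\E m_1$ and $J(0,H_{22})\le\E c_{22}$. Let $B=\max(|H_{12}|,|H_{22}|)$. Both $(0,H_{12})$ and $(0,H_{22})$ are attenuations of $(0,B)$, so
\begin{align}
J(0,H_{22})-J(0,H_{12})&\le J(0,B)-J(0,H_{12})\nonumber\\
&=\E\big[C(B^2P_2)-c_{12}\big]-\big[\Delta(0,B)-\Delta(0,H_{12})\big]\nonumber\\
&\le\E(c_{22}-c_{12})^+.\label{eq:core}
\end{align}
The three steps use the monotonicity of $J$, the identity, and the monotonicity of $\Delta$, in that order. Adding (\ref{eq:f1}) and (\ref{eq:f2}) now gives $R_1+R_2-o(1)\le\E u_1$. Exchanging the users gives the other two bounds at the same policy, and Lemma \ref{lem:lim} removes the $o(1)$ terms. This proves the proposition.

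For a non-fading channel, the proposition gives $\Sigma\le u$, since $u$ is non-decreasing in the powers. Therefore every IFC satisfies
\begin{equation}
S_{\rm sep}\le\max_{\uP\in\cP}\E u.\label{eq:sep}
\end{equation}

\subsection{Ergodic Very Strong IFC: Proof of Theorem \ref{th:evs}}

\subsubsection{Converse}
By (\ref{eq:ob}), $R_k\le\E c_{kk}\le C_k^{wf}$.

\subsubsection{Achievable Scheme}
Use $\uP^{wf}$ and $R_k=C_k^{wf}$ in Lemma \ref{lem:code}. A receiver with no cross-link decodes only its own message. Any other receiver $j$ decodes both. Its sum constraint is (\ref{eq:evs}). For $k\ne j$, (\ref{eq:evs}) and (\ref{eq:sub}) give $C_k^{wf}\le\E(m_j-c_{jj})\le\E c_{jk}$, which is the only other constraint to check.

\subsubsection{Separability}
Suppose $S_{\rm sep}=C_1^{wf}+C_2^{wf}$. At a maximizer in (\ref{eq:sep}),
\[
C_1^{wf}+C_2^{wf}\le\E u\le\E u_0\le C_1^{wf}+C_2^{wf}.
\]
So $u_1,u_2\ge u_0$ almost surely, and strict concavity of $C$ forces $P_k=P_k^{wf}$ almost surely on $\{G_{kk}>0\}$. Take a state with $c_{11},c_{22}>0$. If $G_{jk}\ge G_{kk}$, then $u_j\ge u_0$ reads $m_j\ge c_{11}+c_{22}$, which is the second alternative in (\ref{eq:vs}). Otherwise it reads $m_j\ge c_{jj}+c_{jk}$, which forces $G_{jk}=0$.

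Conversely, a state satisfying (\ref{eq:vs}) is itself a non-fading EVS channel at the waterfilling powers, so $\Sigma=u_0$ there. In a state with $c_{11}c_{22}=0$, one user alone achieves $u_0$. Averaging gives $S_{\rm sep}=C_1^{wf}+C_2^{wf}$.

\subsection{Uniformly Strong IFC: Proof of Theorem \ref{th:us}}

\subsubsection{Converse}
Here $u_j=m_j$ and $c_{kk}\le c_{jk}$, so (\ref{eq:ob}) describes exactly $\cC_1(\uP)\cap\cC_2(\uP)$. The largest sum-rate in this set is the minimum in (\ref{eq:us}), namely $\min_t\E u_t$.

\subsubsection{Achievable Scheme}
Apply Theorem \ref{th:cmac} and the inclusion $\cC_{\text{C-MAC}}\subseteq\cC_{\rm IFC}$.

\subsubsection{Separability}
Formula (\ref{eq:us}) for a single state gives $\Sigma=u$, so $S_{\rm sep}=\max_{\uP}\E u$. At every policy $\E u\le\min_t\E u_t$, with equality exactly when the policy has a fixed bottleneck. The two maxima therefore agree if and only if some maximizer of $\min_t\E u_t$ has a fixed bottleneck.

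\begin{remark}\label{rem:us1}
If instead $H_{21}=0$ and $G_{12}\ge G_{22}$ almost surely, then $u_1=m_1$ and $u_2=u_0$. Lemma \ref{lem:code} with $\cD_1=\{1,2\}$ and $\cD_2=\{2\}$ achieves all of (\ref{eq:ob}). This gives the capacity region, and the sum-capacity is $\max_{\uP}\min(\E u_0,\E m_1)$.
\end{remark}

\subsection{Uniformly Weak One-Sided IFC: Proof of Theorem \ref{th:uw1}}

\subsubsection{Converse}
In (\ref{eq:ob}), $\E u_1=S^{(w,1)}(\uP)$.

\subsubsection{Achievable Scheme}
Lemma \ref{lem:code} with $\cD_j=\{j\}$ gives the sum-rate $S^{(w,1)}(\uP)$.

\subsubsection{Separability}
The same result for a single state gives $\Sigma=u_1$, so $S_{\rm sep}=\max_{\uP}\E u_1$.

\subsection{Uniformly Mixed IFC: Proof of Theorem \ref{th:um}}

\subsubsection{Converse}
In (\ref{eq:ob}), $u_1=m_1$ and $\E u_2=S^{(w,2)}(\uP)$.

\subsubsection{Achievable Scheme}
Take $\cD_1=\{1,2\}$, $\cD_2=\{2\}$, and
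\[
R_1=\E c_{11},\qquad R_2=\min\{\E(m_1-c_{11}),\ \E(m_2-c_{21})\}.
\]
By (\ref{eq:sub}), $R_2\le\E c_{12}$. The other constraints in (\ref{eq:code}) hold by construction, and $R_1+R_2$ is the minimum in (\ref{eq:um}).

\subsubsection{Separability}
Since $u_2\le u_0$, that minimum equals $\min_t\E u_t$. The argument for US IFCs applies unchanged.

\subsection{Uniformly Weak IFC: Proof of Theorem \ref{th:uw2}}

In (\ref{eq:ob}), $\E u_j=S^{(w,j)}(\uP)$ for both $j$.

\subsection{One-Sided IFC: Proof of Theorem \ref{th:hyb}}

As in \cite{HK,SSEP}, user 2 sends a private layer $\mathrm p$ with power $\alpha P_2$ and a common layer $\mathrm c$ with power $(1-\alpha)P_2$. Take $\cD_1=\{1,\mathrm c\}$, $\cD_2=\{\mathrm p,\mathrm c\}$, and
\[
r_1=\E\,C(G_{11}P_1/N),\qquad r_{\mathrm p}=\E\,C(\alpha G_{22}P_2),\qquad r_{\mathrm c}=\min(S_1,S_2)-r_1-r_{\mathrm p}\ge0.
\]
In (\ref{eq:code}), the constraints on $r_1$ and $r_{\mathrm p}$ hold with equality. The two sum constraints are $r_1+r_{\mathrm c}\le S_2-r_{\mathrm p}$ and $r_{\mathrm p}+r_{\mathrm c}\le S_1-r_1$, and both hold. The constraints on $r_{\mathrm c}$ alone then follow from subadditivity of $C$.

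The integrand of $S_1$ is non-increasing in $\alpha$. In a strong state, so is that of
\[
S_2=\E\big[m_1+C(\alpha G_{22}P_2)-C(\alpha G_{12}P_2)\big].
\]
Hence $\alpha=0$ is optimal there. Finally, $\min(S_1,S_2)$ equals $\min(\E u_0,\E m_1)$ for $\alpha\equiv0$ and $S^{(w,1)}(\uP)$ for $\alpha\equiv1$. The last claim follows from Theorem \ref{th:evs}, Remark \ref{rem:us1}, and Theorem \ref{th:uw1}.

\section{Discussion}\label{sec:disc}

Lemma \ref{lem:key} and the three lines of (\ref{eq:core}) replace both entropy calculations of \cite{SSEP} and the quantization argument that follows them. Zero gains, continuous fading laws, and memory in the fading need no separate treatment. The max-min formulas in Theorems \ref{th:us}, \ref{th:um}, and \ref{th:uw2} require several bounds to hold at the \textit{same} policy, which (\ref{eq:policy}) provides automatically. On the achievability side, subadditivity of $C$ replaces the case analysis of C-MAC policies and the Fourier--Motzkin elimination.

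The outer bound of \cite{Farsani} gives more than Proposition \ref{pr:ob}, but its auxiliary variables and the entropy power inequality are unnecessary for these theorems. The shortest other route we know adapts the side-information method of \cite{Kramer}. One chooses a state-dependent correlation between the noises and reveals $(X_1^n,Y_1^n)$ to receiver 2. One then single-letterizes, bounds a conditional entropy by its Gaussian value, evaluates the conditional variance, and averages the powers by Jensen's inequality. None of these steps occurs above. Concavity enters our converses only through Lemma \ref{lem:lim}, which can be dropped if the capacity formulas are written with suprema and closures.

We close with examples showing that joint coding can be strictly better. Let $G_{11}=G_{22}=1$ and $\overline P_1=\overline P_2=1$, so that $P_k^{wf}=1$ and $C_k^{wf}=1$. First let $(G_{12},G_{21})$ be $(1,4)$ or $(4,1)$ with equal probability. This IFC is US. It is also EVS, since $\E m_j=\frac12\log18>2$, so its sum-capacity is $2$ bits. In each state one receiver gives $u\le C(P_1+P_2)$, so (\ref{eq:sep}) and Jensen's inequality yield $S_{\rm sep}\le\log3<1.59$ bits. By Theorem \ref{th:us}, the same gap holds for the C-MAC.

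Next let $G_{12}$ be $1$ or $4$ with equal probability, and let $G_{21}=\varepsilon\in[0,1)$. This IFC is UM. For $\varepsilon=0$ it is EVS and violates (\ref{eq:vs}), so the proof of Theorem \ref{th:evs} gives $\max_{\uP}\E\min(u_0,u_1)<2$. This number does not depend on $\varepsilon$ and bounds $S_{\rm sep}$ for every $\varepsilon$. Joint coding with constant powers achieves $1+C(1/(1+\varepsilon))$, which tends to $2$ as $\varepsilon\to0$. Separable coding is therefore strictly sub-optimal for all small $\varepsilon$.

\section{Conclusions}\label{sec:concl}

We have proved the capacity theorems of \cite{SSEP} by comparing each code with the Gaussian input that uses the same power policy. The comparison is an exact identity with two terms, each monotone in the channel gain. One term gives the converse for strong states and the other gives it for weak states. The resulting bound also holds for hybrid and two-sided UW IFCs, but we make no claim that it is tight for those sub-classes in general.

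\end{document}
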